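# Global solutions and sharp analytic lifespan for a two-component short pulse system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem on the line for Matsuno's two-component short pulse system with independent real components. We first prove global existence and uniqueness when the product of the total variations of the two initial slopes is small. Under the same condition in a complex strip, the radius of analyticity stays bounded below for all time. We then show that the shortest lifespan for data of size $\varepsilon$ in the analytic space $G^{1,s}$ has exact order $\varepsilon^{-4}$. The upper bound comes from explicit breathers that are arbitrarily small initially and become singular in finite time.

## 1 Introduction

The short pulse equation
$$u_{xt}=u+\tfrac16(u^3)_{xx}\tag{1}$$
models few-cycle optical pulses [2] and is integrable [3]. It is locally well-posed in $H^s$ for $s>3/2$ [4]. Small $H^2$ solutions are global [5], while large ones may break [6]. For long-time asymptotics of (1) and its complex version, see [7, 8, 9].

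Matsuno [10] introduced the two-component short pulse (2SP) system
$$z_{xt}=z+N(z)_x,\qquad z=(u,v),\qquad N(z)=\tfrac12uv\,z_x.\tag{2}$$
Zhaqilao, Hu and Qiao [1] constructed its multi-solitons and studied its Cauchy problem in the spaces $G^{\delta,s}$ with norm $\|f\|_{\delta,s}=\|e^{\delta|D|}f\|_{H^s}$. They state local well-posedness in $G^{\delta,s}$ for $|t|<(1-\delta)T$, where
$$T=\big(68C_s^2e^{-1}\|z_0\|_{1,s}^2+24\sqrt2\big)^{-1}.$$
This time stays bounded as the data tend to zero. For Sobolev data of size $\varepsilon$, the energy method of [4] gives times of order $\varepsilon^{-2}$. The global argument of [5] needs positive conserved quantities, and those of (2), such as $\int(\sqrt{1+u_xv_x}-1)\,dx$, have no sign. We know of no earlier small-data global theorem for independent $u$ and $v$.

Let $\kappa(f)$ denote the total variation of $f'$. We prove three results.

1. If $\kappa(u_0)\kappa(v_0)$ is small, the solution is global and its slopes are bounded uniformly in time (Theorem 1). The condition is scale invariant and allows corners, so even for (1) it covers data outside the scope of [4, 5, 7].
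2. If this smallness holds in a strip, the solution is analytic in almost the same strip for all time (Theorem 2).
3. The shortest lifespan on the $\varepsilon$-ball of $G^{1,s}$ is comparable to $\varepsilon^{-4}$ (Theorem 3). In particular, the small-data theorem of [5] does not extend to (2).

We represent solutions by the Marchenko equation of the AKNS system [11], and verify the representation with Pöppe's product rule for Hankel operators [12, 13]. Parametric Riemann–Hilbert representations for reductions of (2) appear in [8, 9]. The difficulty is to show that the parametrized curve remains a graph, and our main new tool, Proposition 3, does this.

The singular breathers are modelled on Genoud's examples for the nonlocal NLS equation [14]. A related global result for an integrable cubic Schrödinger system, with exponentially weighted data, is given in [15].

Section 2 recalls the hodograph transformation. Section 3 derives the representation and its estimates, and Section 4 constructs the breathers. Section 5 treats the Cauchy problem, and Section 6 concludes.

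## 2 Hodograph transformation

As in [10], we seek solutions in the form
$$z(X(y,t),t)=Z(y,t),\qquad Z=(U,V),\tag{3}$$
where
$$X_t=-\tfrac12UV,\qquad U_{yt}=X_yU,\qquad V_{yt}=X_yV.\tag{4}$$

**Proposition 1.** *A smooth real solution of (4) on $\mathbb R\times[0,T]$ with $\inf X_y>0$ defines through (3) a smooth solution of (2).*

**Proof.** The chain rule gives $Z_t=(z_t-N(z))\circ X$. Differentiate in $y$ and divide by $X_y$. ∎

System (2) is invariant under
$$(u,v)\mapsto(cu,v/c),\qquad z\mapsto\lambda^{-1}z(\lambda x,t/\lambda).\tag{5}$$
The second map preserves $\kappa$ and $\|z_x\|_\infty$, and multiplies the $L^2$ norm by $|\lambda|^{-3/2}$. The choice $\lambda=-1$ reverses time, so the proofs need only treat $t\ge0$.

## 3 Hankel operator representation

Let $E(t)$ be the unitary group on $L^2(\mathbb R)$ with Fourier multiplier $e^{-it/\xi}$, where $\hat f(\xi)=\int e^{-ix\xi}f\,dx$. It solves $\varphi_{yt}=\varphi$.

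For $t>0$ put $j(r)=J_0(2\sqrt{tr})$. The Bessel bounds $|J_0|\le1$, $|J_1(r)|\le r/2$ and $|J_0(r)|+|J_1(r)|\le Cr^{-1/2}$ give
$$|j|\le1,\qquad |j'|\le t,\qquad \int_0^aj^2\le C\sqrt{a/t},\qquad \int_a^\infty j'^2\le C\sqrt{t/a}.\tag{6}$$
The Laplace transform of $j'$ is $e^{-t/p}-1$, so
$$E(t)f(s)=f(s)+\int_s^\infty j'(r-s)f(r)\,dr.\tag{7}$$

On $L^2(\mathbb R_+)$ define the Hankel operator
$$(H_fh)(s)=\int_0^\infty f''(y+s+r)h(r)\,dr.$$
Let $\langle\cdot,\cdot\rangle$ be the bilinear pairing on $\mathbb R_+$, let $\mathbf 1$ be the constant function, and let $\mathbf d$ be the unit mass at $0$. Thus
$$H_f\mathbf 1=-f'(y+\cdot),\qquad H_f\mathbf d=f''(y+\cdot),\qquad\langle\mathbf 1,\mathbf d\rangle=1.$$

Let $\varphi,\psi$ be smooth solutions of $\varphi_{yt}=\varphi$ that decay exponentially with all derivatives as $y\to+\infty$, locally uniformly in $t\ge0$. By (7), $E(t)f$ with $f\in C_c^\infty$ is an example. Put $A=\frac12H_\varphi$ and $B=\frac12H_\psi$, and define by Neumann series
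$$\begin{gathered}U=2\langle\mathbf 1,A(1+BA)^{-1}\mathbf 1\rangle,\qquad V=2\langle\mathbf 1,B(1+AB)^{-1}\mathbf 1\rangle,\\ X=y+2\langle\mathbf 1,AB(1+AB)^{-1}\mathbf 1\rangle,\end{gathered}\tag{8}$$
$$\begin{aligned}\alpha&=\langle\mathbf 1,(1+AB)^{-1}\mathbf d\rangle,&\beta&=\langle\mathbf 1,A(1+BA)^{-1}\mathbf d\rangle,\\ \tilde\alpha&=\langle\mathbf 1,(1+BA)^{-1}\mathbf d\rangle,&\gamma&=\langle\mathbf 1,B(1+AB)^{-1}\mathbf d\rangle.\end{aligned}$$

**Proposition 2.** *Suppose $\|A\|,\|B\|<1$ for $y>y_0\ge-\infty$ and $0\le t\le T$. Then (8) solves (4) there, and*
$$X_y=1-2\beta\gamma,\qquad U_y=-2\alpha\beta,\qquad V_y=-2\tilde\alpha\gamma,\qquad X_y^2+U_yV_y=1.\tag{9}$$

**Proof.** The operator $K=\begin{pmatrix}0&A\\-B&0\end{pmatrix}$ has a matrix kernel $k(y+s+r,t)$ with $k_{yt}=k$. The kernels of $(K^2)_y$ and $(K^2)_t$ are, respectively,
$$\int_0^\infty\partial_r\big[k(y+s+r)k(y+r+s')\big]dr,\qquad\int_0^\infty\partial_r\big[k_t(y+s+r)k_t(y+r+s')\big]dr.$$
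Since $K\mathbf 1=-k_t(y+\cdot)$, this gives
$$(K^2)_y=-K\mathbf d\,\langle\mathbf d,K\,\cdot\rangle,\qquad (K^2)_t=-K\mathbf 1\,\langle\mathbf 1,K\,\cdot\rangle.\tag{10}$$
We also have $\langle\mathbf 1,K_y\,\cdot\rangle=-\langle\mathbf d,K\,\cdot\rangle$ and $K_t\mathbf d=-K\mathbf 1$.

Group the factors of $K^n$ in pairs, from the right for $\partial_y$ and from the left for $\partial_t$. For $\mathbf b\in\{\mathbf 1,\mathbf d\}$ we obtain
$$\begin{aligned}\partial_y\langle\mathbf 1,K^n\mathbf b\rangle&=-\sum\langle\mathbf 1,K^i\mathbf d\rangle\langle\mathbf d,K^l\mathbf b\rangle,\\ \partial_t\langle\mathbf 1,K^n\mathbf d\rangle&=-\sum\langle\mathbf 1,K^l\mathbf 1\rangle\langle\mathbf 1,K^i\mathbf d\rangle,\end{aligned}$$
where the sums run over $i+l=n$ with $i\ge0$ and $l$ positive and odd. Set
$$G=\sum_{n\ge0}\langle\mathbf 1,K^n\mathbf d\rangle=\begin{pmatrix}\alpha&\beta\\-\gamma&\tilde\alpha\end{pmatrix},\qquad P=\sum_{n\ge1}\langle\mathbf 1,K^n\mathbf 1\rangle=\frac12\begin{pmatrix}y-X&U\\-V&y-X\end{pmatrix}.$$
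Since $\|K\|<1$, these series may be differentiated termwise. Odd powers of $K$ are off-diagonal, and their entries have symmetric kernels. Hence
$$P_y=-G\begin{pmatrix}0&\beta\\-\gamma&0\end{pmatrix},\qquad G_t=-\frac12\begin{pmatrix}0&U\\-V&0\end{pmatrix}G,\qquad G_y=-GQ,$$
with $Q$ off-diagonal.

As $G\to I$ for $y\to+\infty$, the third identity gives $\det G=\alpha\tilde\alpha+\beta\gamma=1$. The first then gives (9). The second reads
$$\alpha_t=\tfrac12U\gamma,\qquad\beta_t=-\tfrac12U\tilde\alpha,\qquad\gamma_t=-\tfrac12V\alpha,\qquad\tilde\alpha_t=\tfrac12V\beta.$$
Therefore $Z_{yt}=(\alpha\tilde\alpha-\beta\gamma)Z=X_yZ$ and $X_{yt}=-\frac12(UV)_y$. Integrating the last equation from $+\infty$ gives (4). ∎

By (9), keeping $X_y$ positive requires a bound for $\beta$ and $\gamma$ that is uniform in time.

**Proposition 3.** *There is an absolute constant $C_0$ such that, for complex $f_1,\dots,f_n\in C_c^\infty(\mathbb R)$, $y\in\mathbb R$ and $t\ge0$,*
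$$\big|\langle\mathbf 1,H_{E(t)f_1}\cdots H_{E(t)f_n}\mathbf d\rangle\big|\le C_0^{\,n-1}\prod_{i=1}^n\kappa(f_i).$$

**Proof.** By translation and continuity we may take $y=0$ and $t>0$. Write $E=E(t)$, and let $\chi$ be multiplication by $1_{\mathbb R_+}$. Put
$$[\eta]_J=\|\eta\|_{L^2(J)}^{1/2}\|\eta'\|_{L^2(J)}^{1/2}.$$
Consider the functions on $\mathbb R$ that have a finite decomposition
$$h=m_0+Em_1+\sum_k\eta_k',$$
with $m_0,m_1\in L^2$ compactly supported and $\eta_k\in H^1(\mathbb R)$. Let $\|h\|_*$ be the infimum of $\|m_0\|_1+\|m_1\|_1+\sum_k[\eta_k]_{\mathbb R}$ over all such decompositions. This is a seminorm.

*Step 1: reflection and convolution.* Put $\check h(s)=h(-s)$ and $L_ih=E(f_i''*\check h)$. Then $H_{Ef_i}=\chi L_i\chi$. Reflection conjugates $E$ to $E^{-1}$, so
$$L_im_0=E(f_i''*\check m_0),\qquad L_iEm_1=f_i''*\check m_1,\qquad L_i\eta'=-(L_i\eta)'.$$
Young's inequality and unitarity give $\|L_ih\|_*\le\kappa(f_i)\|h\|_*$.

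*Step 2: integration.* For compactly supported $m$, formula (7) shows that $Em$ is the derivative of
$$\eta_m(s)=-\int_s^\infty j(r-s)m(r)\,dr.$$
We have $|\eta_m(0)|\le\|m\|_1$. Also $|\eta(0)|\le[\eta]_{\mathbb R}$ for $\eta\in H^1(\mathbb R)$. Hence the improper integral of $h$ exists and $|\int_0^\infty h|\le\|h\|_*$.

*Step 3: truncating a derivative.* We claim that for $J=\mathbb R_\pm$ and $\eta\in H^1(J)$,
$$\|1_J\eta'\|_*\le3[\eta]_J.\tag{11}$$
For $\eta\neq0$ let $L=\|\eta\|_{L^2(J)}/\|\eta'\|_{L^2(J)}$, and extend $\eta$ outside $J$ by $\eta(0)(1-|s|/L)_+$. Since $|\eta(0)|^2\le2[\eta]_J^2$, the extension $\tilde\eta$ satisfies
$$\|\tilde\eta\|_2^2\le\tfrac53\|\eta\|_{L^2(J)}^2,\qquad \|\tilde\eta'\|_2^2\le3\|\eta'\|_{L^2(J)}^2.$$
The difference $\tilde\eta'-1_J\eta'$ has compact support and $L^1$ norm $|\eta(0)|$. As $5^{1/4}+\sqrt2<3$, (11) follows.

*Step 4: truncating a free wave.* We claim that $\|\chi Em\|_*\le C\|m\|_1$. Split $m$ into its part on $(-\infty,1/t]$ and finitely many parts on dyadic intervals $[a,2a]$ with $a\ge1/t$. It suffices to treat one part, normalized by $\|m\|_1=1$.

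For the first part, $\chi Em$ is supported in $[0,1/t]$ and bounded by $|m|+t$. Its $L^1$ norm is therefore at most $2$.

For a part supported in $[a,2a]$, put $\ell=\sqrt{a/t}\le a$ and
$$m_\flat=m*(\ell^{-1}1_{[0,\ell]}),\qquad m_\sharp=m-m_\flat=w',\qquad w=m*\big((1-r/\ell)1_{[0,\ell]}\big).$$
These functions are supported in $[a,3a]$ and satisfy
$$\|m_\flat\|_1\le1,\qquad\|m_\sharp\|_1\le2,\qquad\|m_\flat\|_2\le\ell^{-1/2},\qquad\|w\|_2\le\ell^{1/2}.$$
Decompose
$$\chi Em=1_{\mathbb R_+}\eta_{m_\flat}'+Em_\sharp-1_{\mathbb R_-}(Ew)'.$$
Minkowski's inequality, (6), (7) and unitarity give
$$\|\eta_{m_\flat}\|_{L^2(\mathbb R_+)}\le\|j\|_{L^2(0,3a)}\le C\ell^{1/2},\qquad\|\eta_{m_\flat}'\|_2\le\ell^{-1/2},$$
$$\|Ew\|_2\le\ell^{1/2},\qquad\|(Ew)'\|_{L^2(\mathbb R_-)}\le2\|j'\|_{L^2(a,\infty)}\le C\ell^{-1/2}.$$
By (11), the first and third terms of the decomposition have seminorm at most $C$. The second has seminorm at most $2$. This proves the claim.

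Steps 3 and 4 show that $\|\chi h\|_*\le C_0\|h\|_*$. The quantity to be estimated equals
$$\int_0^\infty L_1\chi L_2\chi\cdots L_{n-1}\chi Ef_n''\,ds.$$
Since $\|Ef_n''\|_*\le\kappa(f_n)$, Steps 1 and 2 finish the proof. ∎

Let $\mathcal B=\{f\in L^2(\mathbb R;\mathbb C):f''\in L^1\}$, with norm $\|f\|_2+\kappa(f)$. For $f\in\mathcal B$, both $f$ and $f'$ vanish at infinity, and
$$\|f'\|_\infty\le\kappa(f),\qquad\|f\|_\infty^3\le3\|f\|_2^2\,\kappa(f),\qquad\|f'\|_2^2\le\|f\|_\infty\kappa(f).\tag{12}$$
Thus $\mathcal B$ embeds in $H^1$. Cutting off and mollifying shows that $C_c^\infty$ is dense in $\mathcal B$.

**Proposition 4.** *Take $\varphi=E(t)\varphi_0$ and $\psi=E(t)\psi_0$ in (8).*

*(i) On a ball about $0$ in $\mathcal B^2$, independent of $t\ge0$, this defines a holomorphic map $\mathcal S_t:(\varphi_0,\psi_0)\mapsto(X-y,Z)(\cdot,t)$ into $C_b^1(\mathbb R)^3$. It commutes with translations. With $r=\|(\varphi_0,\psi_0)\|_{\mathcal B}$ and $C$ independent of $t$,*
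$$\|Z\|_{C^1_b}\le Cr,\qquad\|X-y\|_{C^1_b}\le Cr^2.\tag{13}$$

*(ii) The map $\mathcal T:(\varphi_0,\psi_0)\mapsto Z(\cdot,0)$ is holomorphic near $0$ with values in $\mathcal B^2$. It has a holomorphic local inverse that commutes with translations, preserves reality, and satisfies $\|\mathcal T^{-1}Z_0\|_{\mathcal B}\le2\|Z_0\|_{\mathcal B}$.*

**Proof.** (i) The identity $H_{Ef_i}=\chi L_i\chi$ gives $\|H_{Ef_i}\|\le\kappa(f_i)$. Hence, for $n\ge2$,
$$|\langle\mathbf 1,H_{Ef_1}\cdots H_{Ef_n}\mathbf 1\rangle|\le\|f_1'\|_2\|f_n'\|_2\prod_{1<i<n}\kappa(f_i).$$
For $n=1$ the left side is $|Ef_1(y)|\le\|f_1\|_{H^1}$. Together with Proposition 3, this shows that the terms of degree $n$ in all seven series extend to multilinear maps from $\mathcal B^n$ to $C_b$ of norm at most $C^n$. The identities (9) persist by density, and (i) follows.

(ii) For $n\ge1$ and $f_i\in C_c^\infty$, the nonlinear terms of $\mathcal T$ have the form $(-\frac14)^nT_n$, where
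$$T_n(y)=\int_{\mathbb R_+^{2n}}f_0'(y+s_1)\prod_{i=1}^{2n-1}f_i''(y+s_i+s_{i+1})\;f_{2n}'(y+s_{2n})\,ds.$$
Change variables to $r=y+s_1$ and $c_i=y+s_i+s_{i+1}$. The Jacobian is $1$. Put
$$\Gamma_k=c_1-c_2+\dots+c_{2k-1},\qquad\Gamma_k'=c_{2k-1}-c_{2k}+\dots+c_{2n-1},$$
and $r'=y+s_{2n}=y+\Gamma_n-r$. Then $s_{2k}=\Gamma_k-r$ and $s_{2k-1}=\Gamma_k'-r'$. The conditions $s_i>0$ become $r<a:=\min_k\Gamma_k$ and $r'<a':=\min_k\Gamma'_k$. Thus
$$T_n(y)=\int_{\mathbb R^{2n-1}}\big[(f_0'1_{(-\infty,a)})*(f_{2n}'1_{(-\infty,a')})\big](y+\Gamma_n)\prod_{i=1}^{2n-1}f_i''(c_i)\,dc.\tag{14}$$

Let $h=f'1_{(-\infty,a)}$. Its derivative is a measure of mass at most $\kappa(f)$, so $|\hat h|\le\kappa(f)/|\xi|$. Also
$$|\hat h|\le|\xi|\,\big|\widehat{f1_{(-\infty,a)}}\big|+\|f\|_\infty.$$
Combining these bounds with (12) gives
$$\|\hat h\|_4^4\le C\big(\kappa(f)^2\|f\|_2^2+\kappa(f)\|f\|_\infty^3\big)\le C\|f\|_{\mathcal B}^4.$$
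The convolution in (14) therefore has $L^2$ norm at most $C\|f_0\|_{\mathcal B}\|f_{2n}\|_{\mathcal B}$. Its second derivative has mass at most $\kappa(f_0)\kappa(f_{2n})$. Since $T_n$ is smooth, we conclude that $\|T_n\|_{\mathcal B}\le C\prod_i\|f_i\|_{\mathcal B}$.

So $\mathcal T$ is the identity plus a convergent power series in $\mathcal B^2$ beginning with cubic terms. The contraction principle gives the inverse, and the stated properties pass from the iterates to their limit. ∎

## 4 Explicit singular breathers

Let $\mu>0$ be small. Put $\nu=3\mu$, $p_{1,2}=\mu\pm i$, $q_{1,2}=2\mu\pm i$, and
$$a_k=c_\mu e^{-p_ky-t/p_k},\qquad b_l=c_\mu e^{-q_ly-t/q_l},\qquad c_\mu=\nu\sqrt{1+\nu^2/4}.$$
Take the real functions $\varphi=2\sum a_k/p_k^2$ and $\psi=2\sum b_l/q_l^2$. Then $A$ and $B$ have the rank-two kernels $\sum a_ke^{-p_k(s+r)}$ and $\sum b_le^{-q_l(s+r)}$. Cauchy's determinant formula gives
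$$F:=\det(1+AB)=1+\sum_{k,l}\frac{a_kb_l}{(p_k+q_l)^2}+a_1a_2b_1b_2\frac{(p_1-p_2)^2(q_1-q_2)^2}{\prod_{k,l}(p_k+q_l)^2}.$$

By (10), $(AB)_t=-A\mathbf 1\langle\mathbf 1,B\,\cdot\rangle$. Jacobi's formula then gives
$$X=y-2F_t/F.\tag{15}$$
To compute $U$, add to $B$ a third term with $q_3=0$, expand the determinant by Cauchy–Binet, and differentiate in $b_3$. The result is
$$\frac{FU}2=\sum_k\frac{a_k}{p_k^2}+a_1a_2\sum_l\frac{b_l\,(p_1-p_2)^2q_l^2}{p_1^2p_2^2(p_1+q_l)^2(p_2+q_l)^2}.\tag{16}$$
Exchanging $(a,p)$ with $(b,q)$ gives $FV/2$. By Proposition 2 these functions solve (4) for large $y$. They are meromorphic, so they solve (4) wherever $F\ne0$.

With $g_1=(1+\mu^2)^{-1}$, $g_2=(1+4\mu^2)^{-1}$ and $\omega=g_1-g_2=3\mu^2g_1g_2$, the determinant is
$$F=2e^{-\Xi}\Big[\cosh\Xi+\cos\omega t+\frac{\nu^2}4(\cos\omega t+\cos\Phi)\Big],\tag{17}$$
where
$$\Xi=\nu y+\mu(g_1+2g_2)t,\qquad\Phi=2y-(g_1+g_2)t+2\arg(\nu+2i).$$
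At time $t_\mu=\pi/\omega\le2\mu^{-2}$, we have $F\le0$ at the point where $\Xi=0$.

Write $S_\delta=\{x\in\mathbb C:|\operatorname{Im}x|<\delta\}$.

**Proposition 5.** *For small $\mu$, formulas (3), (15) and (16) at $t=0$ define real data $z_0^\mu$ that are holomorphic in $S_2$ and satisfy there*
$$|z_0^\mu(x)|\le C\mu e^{-\mu|\operatorname{Re}x|}.\tag{18}$$

**Proof.** Let $t=0$, $y\in S_4$ and $r=\operatorname{Re}y$. For small $\mu$, the bracket in (17) has real part at least $\frac12\cosh\nu r$. Thus $|F|\ge\frac14(1+e^{-\nu r})^2$ and $|F_t/F|\le C\mu$. By (16),
$$|FU|\le C\mu e^{-\mu r}(1+e^{-\nu r}),\qquad|FV|\le C\mu e^{-2\mu r}(1+e^{-\nu r}).$$
Hence $|Z|\le C\mu e^{-\mu|r|}$ and $|X-y|\le C\mu$.

Cauchy's estimate gives $|X_y-1|\le C\mu$ on $S_3$. For $x\in S_2$, the map $y\mapsto x+y-X(y)$ is therefore a contraction of the disc $|y-x|\le1$. Its fixed point is holomorphic in $x$, and (18) follows. ∎

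## 5 Cauchy problem for the 2SP system

**Definition.** A *solution* on an interval $I\ni0$ is a real $z\in C(I;L^2)$ that is bounded in $W^{1,\infty}$ on compact subintervals and satisfies (2) in distributions. We write $T^*(z_0)$ for the supremum of the $T$ for which a solution with $z(0)=z_0$ exists on $[0,T]$.

Taking the Fourier transform and dividing by $i\xi$ for $\xi\ne0$ shows that, in this class, (2) is equivalent to
$$z(t)=E(t)z_0+\int_0^tE(t-\tau)N(z(\tau))\,d\tau.\tag{19}$$
This derivation needs only boundedness in $L^2\cap W^{1,\infty}$ and continuity in distributions. Continuity in $L^2$ then follows from (19).

**Remark 1.** The proof in [1] uses boundedness of $\partial_x^{-1}$ on $G^{\delta,s}(\mathbb R)$, which fails because $1/\xi$ is unbounded. The holomorphy in $t$ stated there also fails on the line. For $z_0=(xe^{-x^2},0)$, the solution $E(t)z_0$ is not twice differentiable in $L^2$, since $\xi^{-2}\hat z_0\notin L^2$. We therefore work with real times and use no result of [1].

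**Lemma 1.** *Two solutions on $[0,T]$ that are bounded by $M$ in $W^{1,\infty}$ satisfy*
$$\|z(t)-\tilde z(t)\|_2\le e^{CM^2t}\|z(0)-\tilde z(0)\|_2.$$
*If a sequence of solutions has this bound and its data converge in $L^2$, then it converges in $C([0,T];L^2)$ to a solution with the same bound.*

**Proof.** Put $h=z-\tilde z$. By (19) and unitarity,
$$\frac d{dt}\|h\|_2^2=\int\Big(-\tfrac12(uv)_x|h|^2+(uv-\tilde u\tilde v)\,\tilde z_x\cdot h\Big)dx\le CM^2\|h\|_2^2.$$
For a sequence, $uv$ converges strongly in $L^2$ and $z_x$ converges weak-$*$ in $L^\infty$. So $N(z)$ converges in distributions. ∎

### 5.1 Global existence, uniqueness and continuous dependence

**Theorem 1.** *There are absolute constants $\varepsilon_0,C>0$ with the following property. Let $\kappa_1,\kappa_2>0$ with $\kappa_1\kappa_2\le\varepsilon_0^2$. Let $u_0,v_0\in L^2(\mathbb R)$ be real, with $\kappa(u_0)\le\kappa_1$ and $\kappa(v_0)\le\kappa_2$. Then (2) has a unique solution for all $t\in\mathbb R$. It is bounded on $\mathbb R^2$, and*
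$$\sup_t\|u_x(t)\|_\infty\le C\kappa_1,\qquad\sup_t\|v_x(t)\|_\infty\le C\kappa_2.$$
*For fixed $\kappa_1,\kappa_2,T$, the data-to-solution map is Lipschitz from $L^2$ to $C([-T,T];L^2)$ on $L^2$-bounded sets of such data.*

**Proof.** Put $\varepsilon=\sqrt{\kappa_1\kappa_2}$. By (5) with $c=\sqrt{\kappa_2/\kappa_1}$ and $\lambda$ large, we may assume that $\kappa(u_0)$, $\kappa(v_0)$ and $\|z_0\|_2$ are at most $\varepsilon$. One $\lambda$ serves for a whole $L^2$-bounded set.

By Lemma 1, it suffices to construct a solution with $\|z(t)\|_{W^{1,\infty}}\le C\varepsilon$ for $t\ge0$. By mollification and the same lemma, we may assume $z_0\in\mathcal B^2$.

*Transformation of the data.* Set
$$w=\sqrt{1+u_0'v_0'},\qquad Y(x)=x-\int_x^\infty(w-1),\qquad X_0=Y^{-1},\qquad Z_0=z_0\circ X_0.$$
These are well defined by (12), and $|w-1|\le C\varepsilon^2$. Since $Z_0'=(z_0'/w)\circ X_0$, we have $\|Z_0\|_{\mathcal B}\le C\varepsilon$ and
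$$X_0(y)=y+\int_y^\infty\Big(1-\sqrt{1-U_0'V_0'}\Big).\tag{20}$$

*Smooth approximations.* Approximate $\mathcal T^{-1}Z_0$ in $\mathcal B^2$ by real $C_c^\infty$ pairs. Propositions 2 and 4 give smooth solutions $(X^k,Z^k)$ of (4) for all $t\ge0$, with $|X^k_y-1|\le\frac12$. Proposition 1 gives smooth $z^k$ satisfying (2) and $\|z^k(t)\|_{W^{1,\infty}}\le C\varepsilon$. By (7), each $z^k$ vanishes on a fixed right half-line.

To see that $z^k(t)\in L^2$, put $W=z^k_t-N(z^k)$, so that $W_x=z^k$. Then
$$\frac d{dt}\int_{-R}^\infty|z^k|^2=-|W(-R)|^2+2\int_{-R}^\infty z^k\cdot N(z^k)\le C\varepsilon^2\int_{-R}^\infty|z^k|^2.$$
Proposition 4(ii) gives $z^k(0)\in L^2$. Applying Gronwall's inequality and letting $R\to\infty$ shows that $z^k$ is a solution in the sense of the definition.

*Passage to the limit.* By Proposition 4(ii), $Z^k(\cdot,0)\to Z_0$ in $\mathcal B^2$, hence in $H^1$. By (9), $X^k(\cdot,0)$ is obtained from $Z^k(\cdot,0)$ by formula (20). It therefore converges uniformly to $X_0$, and its inverse $Y^k$ converges uniformly to $Y$. Convex combinations of $Y^k$ and $Y$ are uniformly bi-Lipschitz, so
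$$\|z^k(0)-z_0\|_2\le C\|Z^k(\cdot,0)-Z_0\|_2+C\|Y^k-Y\|_\infty\|Z_0'\|_2\to0.$$
Lemma 1 now gives the required solution. ∎

The Lipschitz bound makes the convergence uniform in $x$. For normalized data in $\mathcal B^2$, the solution is therefore given by (3) with
$$(X-y,Z)(\cdot,t)=\mathcal S_t\mathcal T^{-1}Z_0.\tag{21}$$

### 5.2 Uniform radius of analyticity

**Theorem 2.** *For each $\theta\in(0,1)$ there is $\varepsilon_\theta\in(0,\varepsilon_0]$ with the following property. Let $z_0$ be holomorphic in $S_\delta$ and real on $\mathbb R$, with $\sup_{|\sigma|<\delta}\|z_0(\cdot+i\sigma)\|_2<\infty$. Suppose that for $|\sigma|<\delta$,*
$$\|u_0''(\cdot+i\sigma)\|_1\le\kappa_1,\qquad\|v_0''(\cdot+i\sigma)\|_1\le\kappa_2,\qquad0<\kappa_1\kappa_2\le\varepsilon_\theta^2.$$
*Then the global solution lies in $C(\mathbb R;G^{\theta\delta,s})$ for every $s\ge0$. Moreover $z$ and $z_x$ are bounded on $S_{\theta\delta}\times\mathbb R$.*

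**Proof.** Normalize by (5) so that $\|z_0(\cdot+i\sigma)\|_{\mathcal B}\le C\varepsilon$ for $|\sigma|<\delta$, where $\varepsilon=\sqrt{\kappa_1\kappa_2}$. This rescales $\delta$, but the smallness required below does not depend on $\delta$. Fix $\theta<\theta_1<\theta_2<\theta_3<1$.

We use the following fact twice. If $g$ is holomorphic in $S_\rho$, real on $\mathbb R$, and $|g'-1|\le k<1$, then $g$ has a holomorphic inverse on $S_{(1-k)\rho}$. Indeed, $y\mapsto x+y-g(y)$ is a contraction of the strip $|\operatorname{Im}y|\le|\operatorname{Im}x|/(1-k)$.

*The transformed data.* The functions $w$ and $Y$ extend to $S_\delta$, with $|Y'-1|\le C\varepsilon^2$. For small $\varepsilon$, the inverse $X_0$ maps $S_{\theta_2\delta}$ into $S_{\theta_3\delta}$, with $\operatorname{Re}X_0'\ge\frac12$ and $|Z_0''|\le C|z_0''\circ X_0|$.

For $f$ holomorphic in $S_\delta$, the mean value inequality on discs of radius $(1-\theta_3)\delta$ gives
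$$\int\sup_{|\sigma|<\theta_3\delta}|f(x+i\sigma)|^p\,dx\le\frac4{\pi(1-\theta_3)}\sup_{|\sigma|<\delta}\|f(\cdot+i\sigma)\|_p^p.$$
Apply this to $z_0$ with $p=2$ and to $z_0''$ with $p=1$. It follows that $\|Z_0(\cdot+\zeta)\|_{\mathcal B}\le C_\theta\varepsilon$ for $\zeta\in S_{\theta_2\delta}$. Cauchy's formula and Minkowski's inequality bound the Taylor coefficients in $\mathcal B^2$, so $\zeta\mapsto Z_0(\cdot+\zeta)$ is holomorphic with values in $\mathcal B^2$.

*The solution in a strip.* By Proposition 4, the function
$$\zeta\mapsto\big(\mathcal S_t\mathcal T^{-1}[Z_0(\cdot+\zeta)]\big)(0)$$
is holomorphic in $S_{\theta_2\delta}$. Both maps commute with real translations, so this function extends (21) and obeys (13) on each horizontal line. Thus $|X_y-1|\le C_\theta\varepsilon^2$ and $|Z|+|Z_y|\le C_\theta\varepsilon$ in the strip.

Inverting $X(\cdot,t)$ shows that $z(t)$ is holomorphic near the closure of $S_{\theta_1\delta}$. There $|z|+|z_x|\le C_\theta\varepsilon$ for all $t\ge0$.

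*Square integrability in the strip.* Suppose $z\in C([0,T];G^{\rho,0})$ for some $0\le\rho<\theta_1\delta$. This holds for $\rho=0$. Put $\rho'=(\rho+\theta_1\delta)/2$.

Apply the $L^p$ three-lines theorem between $L^2$ at height $\rho$ and $L^\infty$ at height $\theta_1\delta$. Together with boundedness, it bounds $z(t)$ in $L^4$ on all lines $|\operatorname{Im}x|\le\rho'$. Since $z_x$ is bounded, $N(z)$ is bounded in $L^2$ on these lines. The Paley–Wiener theorem and (19) then give $z\in C([0,T];G^{\rho',0})$.

After finitely many repetitions the radius exceeds $\theta\delta$, which proves the theorem. ∎

### 5.3 Sharp analytic lifespan

**Theorem 3.** *Let $s\ge0$ and $0<\delta<1$. There are $c,C>0$, depending only on $s$ and $\delta$, such that the following hold.*

*(i) For every $\varepsilon>0$ and real $z_0$ with $\|z_0\|_{1,s}\le\varepsilon$, the solution exists for $|t|\le T_\varepsilon=c(\varepsilon^{-2}+\varepsilon^{-4})$ and satisfies $\|z(t)\|_{\delta,s}\le C\varepsilon$. The data-to-solution map is continuous from this ball to $C([-T_\varepsilon,T_\varepsilon];G^{\delta,s})$.*

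*(ii) For all small $\varepsilon$,*
$$c\,\varepsilon^{-4}\le\inf_{\|z_0\|_{1,s}\le\varepsilon}T^*(z_0)\le C\varepsilon^{-4}.$$

**Proof of (i).** We combine dispersion of $E(t)$, as studied in [4], with an energy estimate in a shrinking strip, as in [16].

At frequencies $|\xi|\sim\Lambda$, van der Corput's lemma bounds the kernel of $E(t)$ by $C\Lambda^{3/2}|t|^{-1/2}$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality give $\|E(t)f_\Lambda\|_{L^4_tL^\infty_x}\le C\Lambda^{3/4}\|f_\Lambda\|_2$ for each dyadic piece. Summing over $\Lambda$,
$$\|E(t)f\|_{L^4_tW^{1,\infty}_x}\le C\|f\|_{H^2}.\tag{22}$$

Let $\Pi_n$ project onto $|\xi|\le n$. Let $z=z_n$ solve (19) with $z_0$ and $N$ replaced by $\Pi_nz_0$ and $\Pi_nN$. This solution is real, is entire in $x$, and continues as long as its $L^2$ norm stays bounded. Fix $\delta<\delta_1<\delta_2<1$ and define
$$z^+(x,t)=z(x+i\rho(t),t),\qquad M(t)=\|z^+(t)\|_{W^{1,\infty}},\qquad\rho'=-C_1M^2,\qquad\rho(0)=\delta_2.$$
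The constant $C_1$ is fixed below. The equation for $\rho$ is locally Lipschitz. We work on an interval $[0,T]$ on which $\rho\ge\delta_1$, so that $C_1\int_0^TM^2\le1$.

*Energy estimate.* Since $z$ is real,
$$\mathcal E:=\|z^+\|_2^2+\|\partial_x^3z^+\|_2^2=\frac1{2\pi}\int(1+\xi^6)\cosh(2\rho\xi)|\hat z|^2d\xi.$$
Let $\mathcal D\ge0$ be the same integral with $\xi\sinh(2\rho\xi)$ in place of $\cosh(2\rho\xi)$. The identity $|\xi|\cosh(2\rho\xi)=\xi\sinh(2\rho\xi)+|\xi|e^{-2\rho|\xi|}$ gives $\|z^+\|_{H^{7/2}}^2\le C(\mathcal D+\mathcal E)$.

With $a=u^+v^+$, the Moser inequalities give
$$\|[\partial_x^3,a]z_x^+\|_2+\|N(z^+)\|_{H^2}\le CM^2\mathcal E^{1/2}.\tag{23}$$
For the top-order term we use $|\int a\,h_x\bar h|\le C\|a\|_{W^{1,\infty}}\|h\|^2_{H^{1/2}}$ with $h=\partial_x^3z^+$. Hence, for $C_1$ large depending only on $\delta_1$,
$$\mathcal E'\le2\rho'\mathcal D+C_1M^2(\mathcal D+\mathcal E)\le-\rho'\mathcal E.$$
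It follows that $\mathcal E\le e\,\mathcal E(0)\le C\varepsilon^2$ and $M\le C\varepsilon$.

*Loss of radius.* For real band-limited $f\in L^2$, the norm $\|f(\cdot+i\sigma)\|_\infty$ is nondecreasing in $\sigma\ge0$, by the three-lines theorem. Since $\rho$ decreases, Duhamel's formula gives
$$M(t)\le\|E(t)z^+(0)\|_{W^{1,\infty}}+\int_0^t\|E(t-\tau)\Pi_nN(z^+(\tau))\|_{W^{1,\infty}}d\tau.$$
By (22), (23) and Minkowski's inequality,
$$\|M\|_{L^4(0,T)}\le C\varepsilon\Big(1+\int_0^TM^2\Big)\le C\varepsilon.$$
Consequently
$$\delta_2-\rho(T)=C_1\int_0^TM^2\le C\varepsilon^2\min(T,T^{1/2}).$$
For small $c$, continuity keeps $\rho>\delta_1$ up to time $T_\varepsilon$. Thus $\|z_n(t)\|_{\delta_1,3}\le C\varepsilon$ on $[0,T_\varepsilon]$.

*Convergence.* We have $\|(1-\Pi_n)N(z_n)\|_2\le C\varepsilon^3n^{-2}$. The computation in Lemma 1 then shows that $(z_n)$ is Cauchy in $C([0,T_\varepsilon];L^2)$. The limit is a solution with the same $G^{\delta_1,3}$ bound. Interpolating this bound with $L^2$ continuity and Lemma 1 gives continuity in $G^{\delta,s}$, both in time and in the data.

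**Proof of (ii).** The lower bound is (i). For the upper bound we show that $T^*(z_0^\mu)\le t_\mu$. Suppose instead that a solution $z$ with these data exists on $[0,t_\mu]$, and let $F,X,Z$ be as in Section 4.

Formulas (15)–(17) describe the behaviour as $|y|\to\infty$, uniformly for $t\in[0,t_\mu]$. Namely, $F$ is positive, $X_y\to1$, and $Z,Z_y$ decay exponentially. The condition
$$F(\cdot,t)>0\quad\text{and}\quad X_y(\cdot,t)>0\quad\text{on }\mathbb R\tag{24}$$
is therefore open in $t$. It holds at $t=0$ and fails at $t_\mu$. Let $t_0\in(0,t_\mu]$ be the first time it fails.

On $[0,t_0)$, Proposition 1 and uniqueness show that (3) represents $z$. Since $z$ is bounded in $W^{1,\infty}$ on $[0,t_\mu]$, the functions
$$X_t=-\tfrac12(uv)\circ X,\qquad\partial_t\log X_y=-\tfrac12(uv)_x\circ X$$
are bounded for $t<t_0$. So $X-y$ is bounded and $X_y$ has a positive lower bound. By (15), $\partial_t\log F$ is bounded, and hence $F(\cdot,t_0)>0$. Then $X_y(\cdot,t_0)>0$ by continuity. Thus (24) holds at $t_0$, a contradiction.

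Finally, (18) on the lines $\operatorname{Im}x=\pm\frac32$ gives $\|z_0^\mu\|_{1,s}\le C_2\mu^{1/2}$. With $\mu=(\varepsilon/C_2)^2$ we obtain $T^*(z_0^\mu)\le2\mu^{-2}=C\varepsilon^{-4}$. ∎

**Remark 2.** By (18) and Cauchy's estimates, $\|z_0^\mu\|_{W^{k,p}}\le C_k\mu^{1-1/p}$. Thus for every $k$ and every $p>1$, smallness in $W^{k,p}$ fails to imply global existence. The $L^1$ exponent in Theorem 1 is therefore the only possible one in this scale. These data also have bounded $\kappa(u_0)\kappa(v_0)$, so the smallness assumption cannot be removed.

## 6 Conclusions

For the 2SP system with independent components, small total variation of the slopes gives global solutions, with a uniform strip of analyticity when the smallness holds in a strip. Smallness in $G^{1,s}$ alone gives a lifespan of order $\varepsilon^{-4}$, and this order cannot be improved. We have not determined the best constant $\varepsilon_0$. The proofs rely on dispersion on the line and do not address the periodic problem.
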